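# A Ledoux–Talagrand LIL for martingales in Banach spaces with applications

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the Ledoux–Talagrand characterization of the bounded law of the iterated logarithm to stationary (reverse or not) martingale differences in an arbitrary separable Banach space. The criterion bears on the distribution of the one-step conditional law. It is necessary and sufficient for the law to hold for all sequences sharing that distribution. In 2-smooth spaces it reduces to two moment conditions, and the compact law is characterized too. We also prove a one-sided converse to the real law and characterize the almost sure invariance principle, for reverse martingales as well.

## 1. Introduction

Let $(\mathcal X,|\cdot|)$ be a real separable Banach space and $B^*$ the unit ball of its dual. For a strictly stationary $\mathcal X$-valued sequence $(X_n)_{n\ge0}$, put $S_n=X_0+\dots+X_{n-1}$. Write $L=\max(1,\log)$ and $a(t)=\sqrt{2tL(L(t))}$.

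**Definition 1.1.** The sequence satisfies the *bounded law of the iterated logarithm* (BLIL) if $(S_n/a(n))$ is a.s. bounded. It satisfies the *compact law* (CLIL) if $(S_n/a(n))$ is a.s. relatively compact.

For independent variables the following theorem settles both questions.

**Theorem 1.2** (Ledoux and Talagrand [12], [13, Theorem 8.6]). *A centered i.i.d. sequence satisfies the BLIL (resp. the CLIL) if and only if the following three conditions hold:*

- $\mathbb E\big(|X_0|^2/L(L(|X_0|))\big)<\infty$;
- *$(x^*(X_0)^2)_{x^*\in B^*}$ is bounded in $L^1$ (resp. uniformly integrable);*
- *$S_n/a(n)$ is bounded (resp. tends to $0$) in probability.*

*In spaces of type 2 the third condition may be dropped.*

For real stationary ergodic martingale differences, Stout [24] proved the LIL under a finite variance, and Steiger [23] showed that this condition is necessary. In Hilbert spaces, the results of Morrow and Philipp [17] and of Dehling, Denker and Philipp [9] need higher moments. Cuny proved the CLIL for square integrable differences in 2-smooth spaces [5], and for pregaussian differences in $L^p$, $1\le p\le2$ [6].

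Cuny asked in [5] whether the type 2 form of Theorem 1.2 holds for martingales in 2-smooth spaces, and what happens beyond these spaces. He also left open the almost sure invariance principle for reverse martingales in dimension at least two [5], and for martingales in spaces of cotype 2 [6].

Transposed word for word, Theorem 1.2 is false for martingales, already in Hilbert space (Section 3). A martingale may choose the order in which it uses its conditional laws, and its marginal law does not record this freedom. We work instead with the distribution $\Pi$ of the conditional law of one difference given the past.

Our main result, Theorem 2.2, holds in every separable Banach space. It gives a necessary and sufficient condition on $\Pi$ for the BLIL to hold for all stationary martingale differences with that $\Pi$. When $\Pi$ is a Dirac mass, this is the bounded part of Theorem 1.2. In 2-smooth spaces we get the exact analogue of the type 2 statement, for both laws. We then settle the two questions on the invariance principle.

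Sufficiency rests on a convex majorant of the norm, obtained by optimal stopping. Such majorants go back to Pisier [19] and Burkholder [3]. The idea of linearizing the norm along a martingale to get tail bounds appears in Rakhlin and Sridharan [21]. No isoperimetry or Gaussian randomization is needed. Necessity combines a regenerative construction with a change of density in the manner of Maurey [16].

Section 2 states the results and Section 3 gives examples. Section 4 contains the proofs for Banach-valued martingales and Section 5 those for stationary processes. A lemma on time reversal is left to the Appendix.

## 2. Main results

Let $\theta$ be an invertible bi-measurable measure-preserving transformation of $(\Omega,\mathcal F,\mathbb P)$, with invariant $\sigma$-algebra $\mathcal I$. Let $\mathcal F_n=\theta^{-n}(\mathcal F_0)$, $n\in\mathbb Z$, be a non-decreasing filtration, and $\mathbb E_n=\mathbb E(\cdot|\mathcal F_n)$. For a random variable $X$, define $S_n(X)$, $n\in\mathbb Z$, by $S_0(X)=0$ and $S_{n+1}(X)-S_n(X)=X\circ\theta^n$.

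The letter $d$ always denotes an integrable $\mathcal F_1$-measurable variable with $\mathbb E_0(d)=0$. We write $d_n=d\circ\theta^n$ and $S_n=S_n(d)$. In law, every stationary sequence of martingale differences has the form $(d_n)_{n\ge0}$, and every stationary sequence of reverse martingale differences has the form $(d_{-n})_{n\ge1}$.

Let $\psi$ be the inverse function of $a$, so that $\psi(x)\sim x^2/(2L(L(x)))$ at infinity. For $\lambda\ge1$,
$$\lambda^{1/2}a(t)\le a(\lambda t)\le\lambda^{0.7}a(t),\qquad \psi(\lambda x)\le\lambda^2\psi(x).\tag{1}$$
In particular $a$ is subadditive and $a(s)\le a(t)\max(1,s/t)$. A *dyadic* integer is a power of $2$.

### 2.1. Results for stationary (reverse) martingale differences

Let $\mathcal P$ be the set of centered probability measures on $\mathcal X$ with a first moment. Let $\nu$ be the conditional law of $d$ given $\mathcal F_0$, and let $\Pi$ be the distribution of $\nu$ on $\mathcal P$. We denote by $\mathcal C(\Pi)$ the class of all stationary sequences of martingale differences, on any filtered system as above, that have the same $\Pi$.

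**Definition 2.1.** Let $(M_k,\mathcal G_k)_{0\le k\le N}$ be a martingale with $M_0=0$, and let $\tau\le N$ be a stopping time. Let $\nu_k$ be the conditional law of $M_{k+1}-M_k$ given $\mathcal G_k$. The pair $(M,\tau)$ is *admissible* if its *occupation measure*
$$\rho(B)=\mathbb E\sum_{k<\tau}\mathbf 1_B(\nu_k)$$
is absolutely continuous with respect to $\Pi$.

For $\nu\in\mathcal P$ and a measurable $\phi:\mathcal P\to[1,\infty]$, set
$$\Sigma(\nu)=\sup_{x^*\in B^*}\int x^*(y)^2\,\nu(dy),\qquad \Gamma_\phi(t)=\sup\Big\{\mathbb E|M_\tau|:\int\phi\,d\rho\le t\Big\},$$
the last supremum being over admissible pairs. By Fatou's lemma, $B^*$ may be replaced by a countable weak\* dense subset. We consider four conditions.

- **(A)** $\int\Sigma\,d\Pi<\infty$.
- **(B)** $\mathbb E\big(|d|^2/L(L(|d|))\big)<\infty$, that is, $\mathbb E\psi(|d|)<\infty$.
- **(C)** $\Gamma_\phi(t)=O(a(t))$ as $t\to\infty$, for some $\Pi$-integrable $\phi\ge1$.
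- **(U)** For $\Pi$-a.e. $\nu$, the family $(x^*(\cdot)^2)_{x^*\in B^*}$ is uniformly integrable under $\nu$.

**Theorem 2.2.** *Let $\mathcal X$ be any separable Banach space. The following are equivalent.*

*(i) Every sequence in $\mathcal C(\Pi)$ satisfies the BLIL.*

*(ii) Every ergodic sequence in $\mathcal C(\Pi)$ satisfies the BLIL.*

*(iii) Conditions (A), (B) and (C) hold.*

*(iv) Condition (A) holds, and $\sup\{\mathbb E\psi(|M_\tau|):\rho\le\Pi\}<\infty$.*

*In that case, with $\gamma=\limsup_{t\to\infty}\Gamma_\phi(t)/a(t)$,*
$$\limsup_n\frac{|S_n|}{a(n)}\le16\sqrt{\mathbb E(\Sigma(\nu)|\mathcal I)}+6\gamma\,\mathbb E(\phi(\nu)|\mathcal I)\quad\text{a.s.}\tag{2}$$
*If moreover $\gamma=0$ and (U) holds, then every sequence in $\mathcal C(\Pi)$ satisfies the CLIL. All these statements hold for the reversed sequences $(d_{-n})_{n\ge1}$ too.*

**Remark 2.3.** If $\Pi=\delta_\mu$, then $\mathcal C(\Pi)$ consists of the i.i.d. sequence with law $\mu$, and we may take $\phi=1$. Cutting time into blocks of length $n$ gives $\mathbb E|S_\tau|\le\mathbb E\lceil\tau/n\rceil\,\mathbb E|S_n|$. Hence
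$$\mathbb E|S_n|\le\Gamma_1(n)\le2\,\mathbb E|S_n|.$$
Under (B), by Hoffmann-Jørgensen's inequality, $S_n/a(n)$ is bounded (resp. tends to $0$) in probability if and only if it is so in $L^1$. Thus Theorem 2.2 contains the bounded part of Theorem 1.2 and the sufficiency in its compact part.

When $\mathcal X$ is 2-smooth, there is a constant $D$ such that all martingales starting at $0$ satisfy
$$\mathbb E|M_N|^2\le D^2\sum_{k<N}\mathbb E|M_{k+1}-M_k|^2,\tag{3}$$
see [5]. This makes (C) superfluous.

**Corollary 2.4.** *Let $\mathcal X$ be 2-smooth. Every sequence in $\mathcal C(\Pi)$ satisfies the BLIL if and only if (A) and (B) hold. Every sequence in $\mathcal C(\Pi)$ satisfies the CLIL if and only if (A), (B) and (U) hold. The same is true of the reversed sequences.*

**Remark 2.5.** The three conditions hold when $\mathbb E|d|^2<\infty$, which gives back the CLIL of [5]. Necessity in Theorem 2.2 and Corollary 2.4 concerns the class $\mathcal C(\Pi)$, not each of its members. Outside 2-smooth spaces, our condition for the CLIL is only claimed to be sufficient.

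### 2.2. Results for not necessarily adapted stationary processes

The next results concern a single process. Here $\theta$ is ergodic and
$$X=d+g-g\circ\theta,$$
where $g$ is any measurable function, not necessarily adapted or integrable.

**Theorem 2.6.** *Let $\mathcal X=\mathbb R$. Assume that, with positive probability,*
$$\limsup_n\frac1{a(n)}\sum_{k=0}^{n-1}X\circ\theta^k<\infty\qquad\text{or}\qquad\limsup_n\frac1{a(n)}\sum_{k=1}^{n}X\circ\theta^{-k}<\infty.$$
*Then $d\in L^2$. In particular, $\limsup_nS_n/a(n)=\|d\|_2$ a.s., whether this norm is finite or not.*

The hypothesis is one-sided. For i.i.d. variables, the one-sided converse is due to Martikainen [15], Rosalsky [22] and Pruitt [20]. The theorem of Steiger [23] extends Strassen's two-sided converse [25] to martingale differences, without a coboundary.

**Definition 2.7.** A sequence $(X_n)$ satisfies the *almost sure invariance principle* (ASIP) if it can be coupled with i.i.d. centered Gaussian variables $(W_n)$ so that $|\sum_{k<n}(X_k-W_k)|=o(a(n))$ a.s. We call $d$ *pregaussian* if some centered Gaussian variable $W$ in $\mathcal X$ satisfies $\|x^*(d)\|_2=\|x^*(W)\|_2$ for all $x^*$.

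**Theorem 2.8.** *Let $\mathcal X$ be any separable Banach space. Each of the sequences $(X\circ\theta^n)_{n\ge0}$ and $(X\circ\theta^{-n})_{n\ge1}$ satisfies the ASIP if and only if it satisfies the CLIL and $d$ is pregaussian.*

**Corollary 2.9.** *In a space of cotype 2, a stationary ergodic sequence of (reverse or not) martingale differences satisfies the ASIP if and only if it is pregaussian. In a Hilbert space, this means that $\mathbb E|d|^2<\infty$.*

**Remark 2.10.** Theorem 2.8 is modelled on the theorem of Philipp [18] for i.i.d. variables. Berger [1] proved the sufficiency for forward differences with $d,g\in L^2$. For reverse differences, the real case is in [8], and the $\mathbb R^m$-valued case is in [7] under a moment of order $p>2$ and conditions on the conditional covariances.

### 2.3. Results for non-invertible dynamical systems

Let $T$ be an ergodic measure-preserving map with Perron–Frobenius operator $K$. Let $f$ be square integrable with values in a separable Hilbert space, and assume $\sum_n\|K^nf\|_2/\sqrt n<\infty$. By [5, Theorem 2.14], the sums of $(f\circ T^n)$ are within $o(a(n))$ of sums of stationary reverse martingale differences in $L^2$. Corollary 2.9 therefore gives the ASIP for $(f\circ T^n)$. This answers the question in [5, Remark 2.15].

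## 3. Applications, examples

### 3.1. Conditions on the marginal law

**Corollary 3.1.** *Let $\mu\in\mathcal P$ be symmetric, with $\int|y|^2\mu(dy)=\infty$. Then some stationary ergodic sequence of martingale differences with marginal law $\mu$ fails the BLIL.*

*Proof.* Let $Y$ have law $\mu$, and let $\Pi$ be the distribution of $\frac12(\delta_Y+\delta_{-Y})$. Then $\Sigma=|Y|^2$, so (A) fails. ∎

In $\ell^2$, let $\mu$ give each of $\pm ne_n$ a mass proportional to $1/(n^3L(n)L(L(n)))$. This law satisfies the conditions of Theorem 1.2 for the CLIL, and Corollary 3.1 applies to it. So the literal form of Cuny's question has a negative answer. For symmetric marginal laws in 2-smooth spaces, the second moment assumed in [5] is exactly the right condition.

### 3.2. Convergence in probability cannot replace (C)

Take $\mathcal X=\ell^1$ and disjoint sets of indices $J_r$, $r\ge1$, of size $N_r=\lceil\exp\exp4^r\rceil$. For $j\in J_r$, let $\Pi$ give $\frac12(\delta_{e_j}+\delta_{-e_j})$ the mass $p_r=\kappa4^r/(rN_r^2)$, where $\kappa$ is a normalizing constant. Every sequence in $\mathcal C(\Pi)$ has $|d|=1$ and
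$$\mathbb E|S_n|\le\sum_{N_r\le n}N_r\sqrt{np_r}+\sum_{N_r>n}N_rnp_r=o(a(n)).$$

Now consider the pair that selects $r\le R$ with probability $p_r$ and makes one step $\pm e_j$ for each $j\in J_r$, and that stops at once if no $r$ is selected. It has $\rho\le\Pi$ and $\mathbb E\psi(|M_\tau|)=\sum_{r\le R}p_r\psi(N_r)$, which is unbounded in $R$. By Theorem 2.2, some ergodic sequence in $\mathcal C(\Pi)$ fails the BLIL, although it meets all the conditions of Theorem 1.2.

### 3.3. Stochastic volatility in an arbitrary Banach space

**Corollary 3.2.** *Let $d=\sigma\varepsilon$, where $\varepsilon$ is centered, $\mathcal F_1$-measurable and independent of $\mathcal F_0$. Let $\sigma\ge0$ be $\mathcal F_0$-measurable and in $L^p$ for some $p>2$. If $(\varepsilon\circ\theta^n)$ satisfies the BLIL (resp. the CLIL), then so does $(d_n)$.*

*Proof.* Conditions (A), (B) and, in the compact case, (U) follow from Theorem 1.2 and (1). Assume $\varepsilon\ne0$. Each conditional law is the law of $s\varepsilon$ for a unique $s\ge0$; put $\phi=1+s^p$.

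Take an admissible pair with $\int\phi\,d\rho\le t$. Let $2^jM^j$ be the sum of its steps with $2^{j-1}<s\le2^j$, or with $s\le1$ if $j=0$. The expected number of these steps is at most $t_j=2^{-(j-1)p}t$.

Let $\Gamma_1$ be the function attached to the i.i.d. sequence. By Remark 2.3 and the bound $\Gamma_1(u)\le u\,\mathbb E|\varepsilon|$, we have $\Gamma_1\le Ca$ on $(0,\infty)$. Let $U$ be given by Lemma 4.1 below for that sequence. By convexity, $\mathbb EU(x+s\varepsilon)\le U(x)+\delta$ for $0\le s\le1$. So
$$\mathbb E|M^j_\tau|\le\sup_u(\Gamma_1(u)-\delta u)+\delta t_j.$$
With $\delta=Ca(t_j)/t_j$ this is at most $2Ca(t_j)$, and $\sum_j2^ja(t_j)=O(a(t))$ by (1). In the compact case $\Gamma_1=o(a)$, so each term is $o(a(t))$, and $\gamma=0$ by dominated convergence. ∎

## 4. Proof of the results for Banach-valued martingales

We prove (iii)⇒(i) and (ii)⇒(iv)⇒(iii). The implication (i)⇒(ii) is trivial.

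### 4.1. Proof of Theorem 2.2: sufficiency

Fix a seminorm $\|\cdot\|\le|\cdot|$ on $\mathcal X$.

**Lemma 4.1.** *Let $\phi\ge1$ be $\Pi$-integrable and $\delta>0$. Assume $K:=\sup_t(\Gamma_\phi(t)-\delta t)<\infty$. There is a convex function $U$, 1-Lipschitz for $\|\cdot\|$, such that $\|x\|\le U(x)\le\|x\|+K$ and, for $\Pi$-a.e. $\nu$,*
$$\int U(x+y)\,\nu(dy)\le U(x)+\delta\phi(\nu)\qquad\forall x\in\mathcal X.\tag{4}$$

*Proof.* Let
$$U(x)=\sup\Big\{\mathbb E\|x+M_\tau\|-\delta\int\phi\,d\rho\Big\},$$
the supremum being over admissible pairs. Only (4) needs a proof.

Fix $x$, a set $B$ with $\Pi(B)>0$, and $\epsilon>0$. Draw $\nu_0$ from $\Pi(\cdot|B)$, then $y$ from $\nu_0$. Choose finitely many disjoint Borel sets of diameter at most $\epsilon$ whose union contains $x+y$ with probability at least $1-\epsilon$. In each set fix a point, and a pair that is $\epsilon$-optimal for that point.

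Make the first step $y$. If $x+y$ lies in one of the sets, continue with an independent copy of the corresponding pair; otherwise stop. This defines an admissible pair, so
$$U(x)\ge\mathbb EU(x+y)-\delta\,\mathbb E\phi(\nu_0)-(3+K)\epsilon.$$
As $\epsilon$ and $B$ are arbitrary, the inequality in (4) holds for $\Pi$-a.e. $\nu$ at this $x$. Use a countable dense set of $x$ and the Lipschitz property to conclude. ∎

Assume (iii). Define $\Sigma'$ like $\Sigma$, using only the functionals dominated by $\|\cdot\|$. Put $\Sigma'_k=\Sigma'(\nu\circ\theta^k)$ and $\phi_k=\phi(\nu\circ\theta^k)$. We prove (2) with $\|\cdot\|$ and $\Sigma'$ in place of $|\cdot|$ and $\Sigma$.

Fix $s>0$ and $\gamma'>\gamma$. For dyadic $N$, let
$$\delta=\frac{\gamma'a(N)}N,\qquad\lambda=\frac{a(N)}{sN},$$
and let $U$ be given by Lemma 4.1. Since $\Gamma_\phi\le\gamma'a+O(1)$, we have $U(0)\le\gamma'a(N)+O(1)$ uniformly in $N$.

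The subdifferential of $U$ has non-empty values and a closed graph in $\mathcal X\times B^*$, where $B^*$ is compact metrizable for the weak\* topology. So it has a Borel selection. Let $u_k$ be the selected subgradient at $S_k$; it is dominated by $\|\cdot\|$. Put
$$\xi_k=\min(u_k(d_k),1/\lambda),\qquad b_k=U(S_{k+1})-U(S_k)-\xi_k.$$
By convexity and the Lipschitz property, $0\le b_k\le2|d_k|$. By (4) and the inequality $(z-1/\lambda)^+\le\lambda z^2$,
$$\mathbb E_kb_k\le\delta\phi_k+\lambda\Sigma'_k.\tag{5}$$
Moreover, for $n\le N$,
$$\|S_n\|\le U(0)+\sum_{k<n}\xi_k+\sum_{k<N}b_k.\tag{6}$$

*The first sum.* Since $e^z\le1+z+z^2$ for $z\le1$, the process $\exp\sum_{k<n}(\lambda\xi_k-\lambda^2\Sigma'_k)$ is a supermartingale. Note that $\lambda sa(N)=2L(L(N))$. Hence, outside an event of probability at most $L(N)^{-2}$,
$$\max_{n\le N}\sum_{k<n}\xi_k\le\lambda\sum_{k<N}\Sigma'_k+sa(N).\tag{7}$$
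By the Borel–Cantelli lemma, (7) holds a.s. for all large dyadic $N$.

*The second sum.* For dyadic $m\ge1$, let
$$b_k^m=b_k\mathbf 1\{a(N)/(2m)<|d_k|\le a(N)/m\},\qquad c=2a(N)/m.$$
Then $0\le b^m_k\le c$. Let $\kappa$ be the first $k\ge0$ with $b_k^m>0$. Since $e^z\le1+2z$ on $[0,1]$, the process
$$\exp\Big(c^{-1}\sum_{\kappa<k<n}(b^m_k-2\mathbb E_kb_k^m)\Big),\qquad n>\kappa,$$
is a supermartingale given $\mathcal F_{\kappa+1}$. Therefore, for $x>0$,
$$\mathbb P\Big(\sum_{k<N}(b_k^m-2\mathbb E_kb_k^m)>x\Big)\le e^{1-x/c}\,\mathbb P(\kappa<N)\le e^{1-x/c}N\,\mathbb P\Big(|d|>\frac{a(N)}{2m}\Big).\tag{8}$$
Take $x=sa(N)/\sqrt m$, so that $x/c=s\sqrt m/2$. By (1),
$$\sum_{N\text{ dyadic}}N\,\mathbb P\big(2m|d|>a(N)\big)\le2\,\mathbb E\psi(2m|d|)\le8m^2\,\mathbb E\psi(|d|).$$
So the probabilities (8) are summable over all pairs $(N,m)$. The last display also shows that a.s. $\max_{k<N}|d_k|\le a(N)$ for large $N$, and then $b_k=\sum_mb_k^m$ for $k<N$. As $\sum_mm^{-1/2}<4$, we get, a.s. for large dyadic $N$,
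$$\sum_{k<N}b_k\le2\sum_{k<N}\mathbb E_kb_k+4sa(N).\tag{9}$$

Combining (5), (6), (7), (9) and the ergodic theorem,
$$\limsup_N\max_{n\le N}\frac{\|S_n\|}{a(N)}\le5s+\frac3s\,\mathbb E(\Sigma'_0|\mathcal I)+3\gamma'\,\mathbb E(\phi_0|\mathcal I)\quad\text{a.s.}$$
Optimize over rational $s$ and $\gamma'$, and use $a(N)\le2a(n)$ for $N/2<n\le N$. This proves (2), hence (i).

*The compact law.* Let $(F_r)$ be increasing finite-dimensional subspaces with dense union. A bounded sequence $(z_n)$ is relatively compact if and only if
$$\lim_r\limsup_n\operatorname{dist}(z_n,F_r)=0.\tag{10}$$
For $\|\cdot\|=\operatorname{dist}(\cdot,F_r)$ and every $t$,
$$\Sigma'(\nu)\le\int_{|y|\le t}\operatorname{dist}(y,F_r)^2\,\nu(dy)+\sup_{x^*\in B^*}\int_{|y|>t}x^*(y)^2\,\nu(dy).$$
Under (U), it follows that $\Sigma'(\nu)$ decreases to $0$ a.s. as $r\to\infty$. It is dominated by $\Sigma(\nu)$. If $\gamma=0$, the seminorm version of (2) thus gives (10) for $z_n=S_n/a(n)$.

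By Lemma A.1, the bound (2), the BLIL and (10) are all unchanged by time reversal. So the statements on reversed sequences follow from the forward ones.

### 4.2. Proof of Theorem 2.2: necessity

**Step 1: (ii) implies that the supremum in (iv) is finite.** Otherwise there are admissible pairs $(M^r,\tau_r)$, $r\ge1$, with $\rho_r\le\Pi$ and $\mathbb E\psi(|M^r_{\tau_r}|)\ge2^r$. Put
$$\bar\rho=\sum_r2^{-r-1}\rho_r\le\Pi/2,\qquad c=\tfrac12+\bar\rho(\mathcal P).$$
Then $\Pi'=2(c\Pi-\bar\rho)$ is a probability measure.

Define a *cycle* as follows. With probability $2^{-r-1}$, run $M^r$ up to time $\tau_r$. With probability $1/2$, draw $\nu$ from $\Pi'$ and make one step with law $\nu$. A cycle has occupation measure $c\Pi$ and mean length $c$. Its total increment $Y$ satisfies $\mathbb E\psi(|Y|)=\infty$.

Concatenate independent cycles, discarding the empty ones. Before each step, take as state the type of the current cycle and its history $(\nu_0,y_0,\dots,y_{k-1},\nu_k)$, where the $y_i$ are the steps already made. This is a regenerative Markov chain with finite mean cycle length. So it has an ergodic stationary version, whose one-dimensional law is the normalized occupation measure of a cycle.

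In that version the next step has conditional law $\nu_k$ given the past, and $\nu_k$ has distribution $\Pi$. The steps therefore form an ergodic sequence in $\mathcal C(\Pi)$.

The $j$-th complete cycle after time $0$ ends at a time $O(j)$. By the BLIL, its increment satisfies $|Y_j|=O(a(j))$, hence $\psi(|Y_j|)=O(j)$ a.s. Since the $Y_j$ are i.i.d. with $\mathbb E\psi(|Y_j|)=\infty$, this contradicts the second Borel–Cantelli lemma.

**Step 2: (ii) implies (A).** Suppose $\int\Sigma\,d\Pi=\infty$. Fix $r\ge1$ and let $R=r2^{r+1}$. Approximate $\Sigma$ from below by simple functions and discard the values smaller than $R$. This gives finitely many disjoint sets $B_{r,i}$ with $p_{r,i}=\Pi(B_{r,i})>0$, functionals $x^*_{r,i}\in B^*$ and finite numbers $s_{r,i}\ge R$, such that
$$\int x^*_{r,i}(y)^2\,\nu(dy)\ge s_{r,i}\quad(\nu\in B_{r,i}),\qquad\sum_ip_{r,i}s_{r,i}\ge R.$$
Put $w_{r,i}=r/s_{r,i}$ and $q_{r,i}=p_{r,i}s_{r,i}/\sum_jp_{r,j}s_{r,j}$. Then
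$$w_{r,i}\le2^{-r-1},\qquad q_{r,i}w_{r,i}\le2^{-r-1}p_{r,i}.$$
So $\Pi-\sum_{r,i}q_{r,i}w_{r,i}\Pi(\cdot|B_{r,i})\ge\Pi/2$. Let $\Pi'$ be the normalization of this measure.

Let $(I^r_k)_{k\in\mathbb Z}$, $r\ge1$, be independent stationary chains. At each step, $I^r$ is redrawn from $(q_{r,i})_i$ with probability $\delta_r>0$, and is otherwise kept. Given these chains, do the following independently for each $k$.

- With probability $w_{r,I^r_k}$, give $k$ the label $r$ and draw $\nu_k$ from $\Pi(\cdot|B_{r,I_k^r})$.
- With the remaining probability, give $k$ the label $0$ and draw $\nu_k$ from $\Pi'$.
- Finally draw $d_k$ from $\nu_k$.

Each $\nu_k$ has distribution $\Pi$, and the whole system is a factor of an i.i.d. sequence. So $(d_k)$ is an ergodic member of $\mathcal C(\Pi)$.

Let $(d'_k)$ be a conditionally independent copy of $(d_k)$ given the chains, the labels and the $\nu_k$. Put $e_k=d_k-d_k'$, and let $e_k^r$ be $e_k$ if $k$ has label $r$ and $0$ otherwise. For a sequence $e$, write $\mathcal M(e)=\sup_n|\sum_{k<n}e_k|/a(n)$. By conditional symmetry, $2e^r-e$ has the same law as $e$. Hence
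$$\mathbb P(\mathcal M(e^r)>x)\le2\,\mathbb P(\mathcal M(e)>x)\le4\,\mathbb P(\mathcal M(d)>x/2).$$

The law of $e^r$ depends on $\delta_r$ only. If $I^r$ were frozen at $i$, the variables $x^*_{r,i}(e_k^r)$ would be i.i.d. and symmetric, with variance at least $2r$, possibly infinite. By the Hartman–Wintner theorem and Strassen's converse [25], we would have $\mathcal M(e^r)>\sqrt r$ a.s. So we can choose $\delta_r$ small enough that $\mathbb P(\mathcal M(e^r)>\sqrt r)\ge1/2$.

Then $\mathbb P(\mathcal M(d)>\sqrt r/2)\ge1/8$ for every $r$, and the BLIL fails.

**Step 3: (iv) implies (iii).** A single step with $\nu_0$ drawn from $\Pi$ gives (B). For $f\ge0$ in $L^\infty(\Pi)$, let
$$p(f)=\sup\{\mathbb E\psi(|M_\tau|):\rho\le f\Pi\}.$$
The function $p$ is non-negative and non-decreasing. It is concave, because a random choice between two admissible pairs is admissible. As $p(0)=0$ and $p(1)<\infty$, it is bounded on bounded sets.

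Hence $p$ has a continuous supergradient $\ell$ at the interior point $1$. By monotonicity $\ell\ge0$, so $p(f)\le p(1)+\ell(f)$ for all $f\ge0$. By the Yosida–Hewitt decomposition [28], there are $\phi_0\ge0$ in $L^1(\Pi)$ and increasing sets $B_n$ with $\Pi(B_n)\to1$, such that $\ell(f)=\int f\phi_0\,d\Pi$ whenever $f$ vanishes outside some $B_n$.

Let $(M,\tau)$ be admissible, with $\rho=f\Pi$. Let $\tau_n$ be the minimum of $\tau$ and the first $k$ such that $\nu_k\notin B_n\cap\{f\le n\}$. The occupation density of $(M,\tau_n)$ is at most $f\mathbf 1_{B_n\cap\{f\le n\}}$, and a.s. $\tau_n=\tau$ for large $n$. By Fatou's lemma,
$$\mathbb E\psi(|M_\tau|)\le p(1)+\int\phi_0\,d\rho.$$
Now $x=a(\psi(x))\le a(t)(1+\psi(x)/t)$. With $\phi=1+\phi_0$, we get $\Gamma_\phi(t)\le(2+p(1)/t)\,a(t)$, which is (C). ∎

### 4.3. Proof of Corollary 2.4

Assume (B). Choose a non-decreasing $w\ge1$ tending to infinity such that $\mathbb E(\psi w)(|d|)<\infty$. Put $\phi(\nu)=1+\int(\psi w)(|y|)\,\nu(dy)$.

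Take an admissible pair with $\int\phi\,d\rho\le t$, and let $y_k=(M_{k+1}-M_k)\mathbf 1_{k<\tau}$. Then $\mathbb E\tau\le t$ and $\sum_k\mathbb E(\psi w)(|y_k|)\le t$. Truncate at $a(t)$, recenter, and use (3):
$$\mathbb E|M_\tau|\le2D\Big(\sum_k\mathbb E|y_k|^2\mathbf 1_{|y_k|\le a(t)}\Big)^{1/2}+2\sum_k\mathbb E|y_k|\mathbf 1_{|y_k|>a(t)}.$$
For $x\le a(t)$ we have $x^2\le2\psi(x)L(L(t))$. So the first sum is at most $R^2t+a(t)^2/w(R)$, for every $R$. For $x>a(t)$ we have $x\le\psi(x)a(t)/t$. So the second sum is at most $a(t)/w(a(t))$. Thus $\Gamma_\phi(t)=o(a(t))$.

Theorem 2.2 now gives everything but the necessity of (U). For that, draw $\nu$ from $\Pi$ once and let the $d_k$ be conditionally i.i.d. with law $\nu$. This sequence is in $\mathcal C(\Pi)$. If it satisfies the CLIL, then Theorem 1.2 applies to $\Pi$-a.e. $\nu$ and gives (U). ∎

## 5. Proof of the results for stationary processes

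### 5.1. Proof of Theorem 2.6

We first assume $\limsup_nS_n/a(n)<\infty$ a.s., and prove that $d\in L^2$ (Steps 1–3). Choose $K$ such that $G=\{S_n\le Ka(n)\ \forall n\ge1\}$ has probability at least $0.9$. Call $i\in\mathbb Z$ *good* if $\theta^i\omega\in G$. Below, $N$ and $m$ are dyadic.

**Step 1: control of the past.** Let
$$\beta_n=\inf\{S_i+Ka(n-i):i\le n,\ i\text{ good}\}.$$
Then $\beta_n\ge S_n$, with equality for good $n$, and $\beta_{n+k}\le\beta_n+Ka(k)$ for $k\ge0$. The increments of $\beta$ are stationary and bounded above. Since $\beta_n\ge S_n=o(n)$, the ergodic theorem shows that they have a non-negative mean. Hence
$$\mathbb E(\beta_{-k}-\beta_0)^+\le\mathbb E(\beta_0-\beta_{-k})^+\le Ka(k).$$
On $G$ we have $\beta_0=0$, and $S_i\le\beta_{-k}+Ka(k)$ for $-k\le i\le0$. So $\mathbb E(\mathbf 1_G\max_{-k\le i\le0}S_i)\le2Ka(k)$.

By Markov's inequality and (1), there is $K_1$, depending only on $K$, such that for every $N$ the event
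$$\max_{-2m\le i\le0}S_i\le K_1a(N)(m/N)^{3/4}\quad\text{for all }m\ge N\tag{11}$$
has probability at least $0.8$.

**Step 2: a counting argument.** Fix $h>0$ with $\sigma^2:=\mathbb E(d^2\mathbf 1_{|d|\le h})>0$. Put $v=\mathbb E_0(d^2\mathbf 1_{|d|\le h})$ and $V_n=S_n(v)$. Let $T$ be the first $n\ge1$ such that either $S_n>Ka(n)$, or $n\ge n_0$ and $|V_n-\sigma^2n|>\sigma^2n/10$. Choose $n_0$ so that $\mathbb P(T=\infty)\ge0.8$.

Say that the integer $i$ *dies* at time $i+T\circ\theta^i$, and is *alive* before that time. Put $p_m=\mathbb P(m<T\le3m)$, so that $\sum_mp_m\le2$. For $m\ge N$, let $Z_{N,m}$ be the number of $i\in[-2m,-m)$ that die in $(0,N]$. By stationarity, $\mathbb EZ_{N,m}\le Np_m$.

Let $H_N\in\mathcal F_0$ be the event that (11) holds and that, for all $m\ge N$, at least half of the integers in $[-2m,-m)$ are alive at time $0$. By the ergodic theorem, $\mathbb P(H_N)\ge1/2$ for large $N$. Put
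$$K_2=K_1+3K,\qquad x=K_2a(N),\qquad w=\sigma^2N/2,\qquad S^*=\max_{1\le n\le N}S_n.$$

If $N\ge n_0$ and some $i\in[-2N,-N)$ is alive at time $N$, then $V_N\ge0.9\sigma^2(N+|i|)-1.1\sigma^2|i|\ge w$. Hence
$$\mathbb P(H_N,\,V_N<w)\le\mathbb P(Z_{N,N}\ge N/2)\le2p_N.$$

Suppose next that $H_N$ holds and $S^*>x(m/N)^{3/4}$. By (11) and (1), $S^*-S_i>Ka(3m)$ for every $i\in[-2m,-m)$. All these integers are then dead at time $N$, so $Z_{N,m}\ge m/2$. This has probability at most $2Np_m/m$. Consequently,
$$\mathbb E\big(\mathbf 1_{H_N}\mathbf 1_{S^*>x}\,S^*/x\big)\le4\sum_{m\ge N}(N/m)^{1/4}p_m.$$
Writing $Y_N=\mathbf 1_{V_N<w}+\mathbf 1_{S^*>x}S^*/x$, we have shown that
$$\sum_N\mathbb E(\mathbf 1_{H_N}Y_N)<\infty.\tag{12}$$

**Step 3: a lower bound.** We use an exponential submartingale, as in Freedman [11]. Let $\lambda=14x/w$. For large $N$ we have $\lambda h\le1\le\lambda x$ and $h\le x$. Let $\Phi(s)=e^{\lambda s}$ for $s\le2x$, continued by its tangent line. For $s\le x$ and all $t$,
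$$\Phi(s+t)\ge\Phi(s)\big(1+\lambda t+\tfrac16\lambda^2t^2\mathbf 1_{|t|\le h}\big).$$
Let $\tau$ be the first $n$ with $S_n>x$. Since $1+z/6\ge e^{z/7}$ on $[0,1]$, the process $\Phi(S_{n\wedge\tau})\exp(-\lambda^2V_{n\wedge\tau}/7)$ is a submartingale. Also $\Phi(y)\le e^{3\lambda x}y/x$ for $y>x$. Therefore
$$1\le e^{\lambda x-\lambda^2w/7}+e^{3\lambda x}\,\mathbb E_0Y_N\le\tfrac12+e^{3\lambda x}\,\mathbb E_0Y_N.$$
For large $N$ this gives $\mathbb E(\mathbf 1_{H_N}Y_N)\ge\frac14(\log N)^{-168K_2^2/\sigma^2}$. By (12), $\sigma^2<168K_2^2$. As $K_2$ does not depend on $h$, we conclude that $d\in L^2$.

**Step 4: the general case.** Both events in the hypothesis are invariant, so one of them is almost sure. In either case there are $K$ and a set $G$, with $\mathbb P(G)>1/2$, such that $S_j-S_i\le Ka(j-i)$ for all good $i<j$. Indeed, it suffices to intersect a level set of the relevant maximal function with a level set of $|g|$.

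Let $A\in\mathcal F_0$ be the event that, for every integer $k\ge k_0$, more than half of the $l\in[-k,0)$ satisfy $S_0-S_l\le Ka(k)$. By the ergodic theorem, $\mathbb P(A)>0$ for large $k_0$.

For a.e. $\omega\in G$ and large $j$, more than half of the $l\in[0,j)$ are good. If $\theta^j\omega\in A$, one of these good $l$ satisfies $S_j-S_l\le Ka(j)$, so $S_j\le2Ka(j)$. Let $0<\tau_1<\tau_2<\dots$ be the visits to $A$. Since $\tau_r/r\to1/\mathbb P(A)$, ergodicity gives $\limsup_rS_{\tau_r}/a(r)<\infty$ a.s.

Kac's formula states that $\mathbb E(\mathbf 1_A\sum_{k<\tau_1}f\circ\theta^k)=\mathbb Ef$ for $f\ge0$. With $f=|d|$, it justifies optional stopping. So under $\mathbb P(\cdot|A)$, the process $(S_{\tau_r})$ is a martingale with stationary ergodic increments. By Steps 1–3, $\mathbf 1_AS_{\tau_1}\in L^2$. With $f=d^2$, we get $\mathbb Ed^2=\mathbb E(\mathbf 1_AS_{\tau_1}^2)<\infty$.

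The last assertion of the theorem follows from [24]. ∎

### 5.2. Proof of Theorem 2.8

**Lemma 5.1.** *If $\mathcal X$ is a Hilbert space, $\theta$ is ergodic and $d\in L^2$, then $(d_n)_{n\ge0}$ and $(d_{-n})_{n\ge1}$ satisfy the ASIP, with the covariance of $d$.*

*Proof.* The forward case is [5, Corollary 2.6]. For the reverse case, we use block couplings in the manner of Major [14], working on the canonical space.

Let $\mathcal N$ be the centered Gaussian law with the covariance of $d$. Let $\epsilon_m$ be the $L^2(\mathbb P)$ norm of the quadratic Wasserstein distance between $\mathcal N$ and the conditional law of $S_m/\sqrt m$ given $\mathcal F_0$. We claim that $\epsilon_m\to0$.

In finite dimension, that conditional law converges weakly to $\mathcal N$ a.s., by the quenched martingale CLT [10]. Its second moment converges in $L^1$ to $\mathbb E|d|^2$, by the ergodic theorem. So the distance tends to $0$ in probability, and in $L^2$ by uniform integrability. In general, composing with a finite-rank orthogonal projection $P$ changes $\epsilon_m$ by at most $2\|d-Pd\|_2$. The claim follows.

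Adjoin i.i.d. uniform variables $\zeta_k$ to the system, with $\zeta_k$ included in $\mathcal F_{k+1}$. A measurable choice of optimal couplings [27, Corollary 5.22] gives an $\mathcal F_m$-measurable $Z_m$, independent of $\mathcal F_0$, such that $Z_m/\sqrt m$ has law $\mathcal N$ and $\|S_m-Z_m\|_2=\epsilon_m\sqrt m$. The variables $(S_m-Z_m)\circ\theta^{-im}$, $i\ge1$, are stationary reverse martingale differences. Put
$$R_m=\sup_{j\ge1}\frac1{a(jm)}\Big|\sum_{i=1}^j(S_m-Z_m)\circ\theta^{-im}\Big|.$$
The maximal inequality of [5, Theorem 2.3], which does not require ergodicity, and (1) give $\mathbb P(R_m>t)\le C\epsilon_m/t$.

Choose dyadic $m_1<m_2<\cdots$ with $\epsilon_{m_r}\le4^{-r}$, and $0=n_1<n_2<\cdots$ with $m_r$ dividing $n_r$. Cut $[-n_{r+1},-n_r)$ into blocks of length $m_r$. To the block starting at $s$, attach $Z_{m_r}\circ\theta^s$.

Each of these Gaussian variables is independent of all those to its left. So on a further extension they are the block sums of an i.i.d. sequence $(W_k)_{k\ge1}$ with law $\mathcal N$, where $W_k$ corresponds to $d_{-k}$. Let $\Delta_n=\sum_{k=1}^n(d_{-k}-W_k)$. If $-n$ is the endpoint of a block, then
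$$|\Delta_n|\le\sum_r\big(R_{m_r}\circ\theta^{-n_r}\big)\,a(\min(n,n_{r+1})).$$
The coefficients are a.s. summable, by the Borel–Cantelli lemma. So the right side is $o(a(n))$, by dominated convergence.

For other $n\in[n_r,n_{r+1})$, there is an additional error of at most
$$m_r\Big(\max_{k\le n}|d_{-k}|+\max_{k\le n}|W_k|\Big).$$
Each maximum is $o(\sqrt n)$ a.s., and its law as a process does not depend on the construction. Choose $n_r$, $r\ge2$, so large that each of them exceeds $\sqrt n/m_r$ for some $n\ge n_r$ with probability at most $2^{-r}$. The additional error is then $O(\sqrt n)$ a.s. ∎

We prove the theorem for forward sums; the argument for backward sums is identical. Recall that i.i.d. Gaussian sequences satisfy the CLIL. So the ASIP implies the CLIL, and we may assume that $X$ satisfies the CLIL.

By Theorem 2.6, $x^*(d)\in L^2$ for every $x^*$. By [5, Theorem 2.3], $\limsup_n|x^*(S_n)|/a(n)=\|x^*(d)\|_2$. Hence $x^*(g)\circ\theta^n=O(a(n))$, and Lemma A.1 gives
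$$x^*(S_n(X)-S_n)=o(a(n))\quad\text{a.s.}\tag{13}$$
If the ASIP holds, comparing upper limits gives $\|x^*(d)\|_2=\|x^*(W_0)\|_2$. So $d$ is pregaussian.

Conversely, let $W$ be Gaussian with the covariance of $d$. Take a separating sequence $(x_i^*)$ in $B^*$, and define $J:\mathcal X\to\ell^2$ by $Jx=(2^{-i}x_i^*(x))_i$. Then $Jd\in L^2$, and Lemma 5.1 applies to it.

The map $J$ is continuous and injective, so it has a Borel inverse on its range. With the gluing lemma [2, Lemma A1] and (13), we obtain i.i.d. copies $W_k$ of $W$ such that
$$z_n=\frac1{a(n)}\Big(S_n(X)-\sum_{k<n}W_k\Big)$$
satisfies $x_i^*(z_n)\to0$ a.s. for every $i$. The sequence $(z_n)$ is a.s. relatively compact, and $0$ is its only possible cluster point. So $z_n\to0$. ∎

### 5.3. Proof of Corollary 2.9

Necessity follows from Theorem 2.8. Conversely, let $W$ be Gaussian with the covariance of $d$. In cotype 2, $W$ has the law of $T\widetilde W$, where $\widetilde W$ is Gaussian in a separable Hilbert space $H$ and $T:H\to\mathcal X$ is bounded [4]. We may assume that $T$ is injective, so that $T^*$ has dense range.

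We have $\|x^*(d)\|_2=\|\langle T^*x^*,\widetilde W\rangle\|_2$. So $T^*x^*\mapsto x^*(d)$ extends to an operator $V:H\to L^2(\mathbb P)$ with Hilbert–Schmidt norm $\|\widetilde W\|_2$. Its range consists of martingale differences.

For an orthonormal basis $(e_i)$ of $H$, the variable $\tilde d=\sum_iV(e_i)e_i$ is thus a square integrable martingale difference in $H$, and $T\tilde d=d$. Apply Lemma 5.1 to $\tilde d$, and then apply $T$. ∎

## Appendix A. Time reversal

**Lemma A.1.** *Let $X$ be any $\mathcal X$-valued random variable and $\|\cdot\|$ a continuous seminorm.*

*(i) $\limsup_n\|S_n(X)\|/a(n)=\limsup_n\|S_{-n}(X)\|/a(n)$ a.s.*

*(ii) If $\|X\circ\theta^n\|=O(a(n))$ a.s. as $n\to\infty$, then $\|X\circ\theta^n\|=o(a(n))$ a.s.*

Part (ii) is a form of Tanny's zero–one law [26].

*Proof.* Almost every point of a measurable set $G$ visits $G$ with a positive limiting frequency, in both directions. So, a.e. on $G$, the last visit $i(n)\le n$ satisfies $n-i(n)=o(|n|)$ as $n\to\pm\infty$.

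For (i), take $G=\{\|S_n(X)\|\le\Lambda a(n)+K\ \forall n\ge0\}$ and $i=i(-n)$. Almost everywhere on $G$,
$$\|S_{-n}(X)\|\le\|S_0(X)-S_i(X)\|+\|S_{-n}(X)-S_i(X)\|\le\Lambda a(|i|)+\Lambda a(|i|-n)+2K.$$
The right side is $(\Lambda+o(1))a(n)$. Letting $\Lambda$ and $K$ range over the positive rationals gives one inequality. The other follows by using $\theta^{-1}$.

For (ii), take $G=\{\|X\circ\theta^n\|\le K(1+a(n))\ \forall n\ge0\}$. Almost everywhere on $G$, we have $\|X\circ\theta^n\|\le K(1+a(n-i(n)))=o(a(n))$. Let $K\to\infty$. ∎
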